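\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Fractional KdV flows]{Absence of wave breaking and global solutions below the ground state for fractional KdV flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns smooth solutions of the fractional KdV equation $u_t-|D|^\alpha u_x+uu_x=0$ on $\R$. Klein and Saut conjectured that for $0<\alpha<1$ such a solution cannot become singular while it stays bounded. We prove this in the whole energy subcritical range $\alpha>\frac13$. In the mass critical case $\alpha=\frac12$ we show that every smooth solution with mass below that of the ground state is global. The corresponding threshold theorem is also proved in the mass supercritical range $\frac5{11}<\alpha<\frac12$. No localization of the data is assumed. The proofs combine modified energies, bilinear estimates and Strichartz estimates with derivative losses.
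\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider real solutions of the fractional Korteweg--de Vries equation
\begin{equation}\label{fkdv}
u_t-|D|^\alpha u_x+uu_x=0,\qquad u(0)=u_0\in H^s(\R),\qquad 0<\alpha<1 .
\end{equation}
For $s>\frac32$ there is a unique maximal solution $u\in C([0,T^*);H^s)$, and its $H^s$ norm is unbounded if $T^*<\infty$; see for instance \cite{LPS}. It conserves the mass and the energy
\[
M(u)=\int u^2\,dx,\qquad H(u)=\frac12\cK(u)-\frac16\int u^3\,dx,\qquad\text{where }\ \cK(u)=\||D|^{\frac\alpha2}u\|_{L^2}^2 .
\]
The equation is invariant under the scaling
\begin{equation}\label{scaling}
u^\lambda(t,x)=\lambda^{-\alpha}u(\lambda^{-1-\alpha}t,\lambda^{-1}x),\qquad \|u^\lambda\|_{\dot H^a}=\lambda^{\frac12-\alpha-a}\|u\|_{\dot H^a}.
\end{equation}
It is thus mass critical for $\alpha=\frac12$ and energy critical for $\alpha=\frac13$. When $\alpha\le\frac12$, simulations show large solutions blowing up \cite{KS}. We address two questions:
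\begin{enumerate}[label=(\roman*)]
\item Can a wave break, that is, lose its smoothness while remaining bounded?
\item For $\alpha\le \frac12$, do solutions below the ground state stay smooth for all time?
\end{enumerate}

\subsection{The main results}
A negative answer to (i) is the first of the conjectures of Klein and Saut in \cite[Section 2.1]{KS}. We prove it for all energy subcritical exponents.

\begin{theorem}\label{t:break}
Let $\frac13<\alpha<1$ and $s\ge100$. If $T^*<\infty$, then $\limsup_{t\to T^*}\|u(t)\|_{L^\infty}=\infty$.
\end{theorem}

In a smaller range, which includes the mass critical exponent, the energy norm alone controls the regularity.

\begin{theorem}\label{t:cont}
Let $\frac5{11}<\alpha\le\frac12$, and let $s\ge s_0(\alpha)$ be sufficiently large. Then $T^*$ is bounded from below by a positive nonincreasing function of $\|u_0\|_{H^{\alpha/2}}$. In particular, if $T^*<\infty$ then $\|u(t)\|_{H^{\alpha/2}}\to\infty$ as $t\to T^*$.
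\end{theorem}

Let $Q$ be the ground state of $|D|^\alpha Q+Q=\frac12Q^2$, see \cite{FL}. Our answer to (ii) is the following.

\begin{theorem}\label{t:global}
Let $u_0\in H^s$ with $s\ge s_0(\alpha)$. The solution of \eqref{fkdv} is global in each of the following cases:
\begin{itemize}
\item[a)] $\alpha=\frac12$ and $\|u_0\|_{L^2}<\|Q\|_{L^2}$.
\item[b)] $\frac5{11}<\alpha<\frac12$ and, with $\varkappa=\frac{3\alpha-1}{1-2\alpha}$,
\[
H(u_0)M(u_0)^\varkappa<H(Q)M(Q)^\varkappa,\qquad \cK(u_0)M(u_0)^\varkappa<\cK(Q)M(Q)^\varkappa .
\]
\end{itemize}
\end{theorem}

These results follow from two a priori bounds. The first is an energy estimate whose control norms involve no derivatives of $u$ in $L^\infty$. They are even allowed to grow with the highest active frequency $\Lambda$.

\begin{theorem}\label{t:energy}
Let $\frac13<\alpha<1$, $s\ge100$, $R\ge1$, and
\[
0\le\gamma<\min(\alpha,3\alpha-1),\qquad 0\le\gamma'<\tfrac14(3\alpha-1).
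\]
Let $u\in C([0,T];H^s)$ solve \eqref{fkdv} with $T\le1$, and define $E$ and $\Lambda$ by
$E=\Lambda^{s-\frac16}=1+\|u\|_{L^\infty H^s}$. Assume that
\begin{equation}\label{control}
\|u\|_{L^\infty H^{\alpha/2}}\le R,\qquad \|u\|_{L^\infty_{t,x}}\le R\Lambda^\gamma,\qquad \|u\|_{L^4L^\infty}\le R\Lambda^{\gamma'} .
\end{equation}
Then $E\le C(1+\|u_0\|_{H^s})$, where $C$ depends only on $\alpha,s,R,\gamma,\gamma'$.
\end{theorem}

The second is a Strichartz estimate for large solutions.

\begin{theorem}\label{t:str}
Let $\frac13<\alpha<1$ and $\frac{1-\alpha}2<s_1<1$. Let $u\in C([0,T];H^{100})$ solve \eqref{fkdv}, with $T\le1$ and $\|u\|_{L^\infty H^{\alpha/2}}\le R$. Then
\[
\|u\|_{L^4L^\infty}\lesssim_R 1+\|u\|^2_{L^\infty H^{s_1}} .
\]
\end{theorem}

This division of labor comes from the work of Huang, Ifrim and Tataru \cite{HIT} on quasilinear Klein--Gordon equations. There the normal form is used twice. It is built into the energy, where it loses no derivatives. It is also applied to the equation to obtain an $L^4L^\infty$ bound, whose derivative loss is paid for by the energy. Together these give a lifespan $\epsilon^{-4}$ for data of size $\epsilon$.

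Our problem is a long time problem of the same kind. After rescaling, the part of $u$ at frequency $\lambda$ has size $\epsilon=\lambda^{-(3\alpha-1)/2}$, and must be followed for a time $\lambda^{1+\alpha}$. This time equals $\epsilon^{-4}$ when $\alpha=\frac35$, but $\epsilon^{-6}$ when $\alpha=\frac12$ and $\epsilon^{-8}$ when $\alpha=\frac5{11}$. Moreover, for $\alpha<\frac12$ the rescaled low frequencies are large in $L^2$. We therefore correct the energy up to fifth order. In the quintic error that remains, one frequency is strictly smaller than the largest one, and the symbol vanishes when that frequency is zero. Such an error is controlled by a bilinear estimate.

\begin{remark}
We do not answer (i) for $\alpha\le\frac13$, nor (ii) for $\frac13<\alpha\le\frac5{11}$. The Sobolev exponents are not optimized, and we make no claim about well-posedness in $H^{\alpha/2}$.
\end{remark}

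The argument proceeds in the following steps.
\begin{enumerate}[label=(\roman*)]
\item Section~\ref{s:not} sets up a symbol class which tolerates the singularity of $|\xi|^\alpha$.
\item Section~\ref{s:nf} computes the normal form corrections, and Section~\ref{s:dens} assembles them into modified energy densities.
\item Section~\ref{s:ee} proves the bilinear bounds, and then Theorems~\ref{t:energy} and~\ref{t:break}.
\item Section~\ref{s:str} proves Theorem~\ref{t:str}, and then Theorems~\ref{t:cont} and~\ref{t:global}.
\end{enumerate}

\subsection{Previous work}
For $-1<\alpha<0$ wave breaking does occur, see Hur \cite{Hur}, Oh--Pasqualotto \cite{OP} and the references there. For $1<\alpha<2$ the equation is globally well-posed in $L^2$ \cite{HIKK}.

The range $0<\alpha<1$ was studied by Linares, Pilod and Saut \cite{LPS}, and numerically by Klein and Saut \cite{KS}. Molinet, Pilod and Vento combined cubic modified energies with refined Strichartz estimates to obtain global solutions, first for $\alpha>\frac67$ \cite{MPV1} and then for $\alpha>\frac23$ \cite{MPV2}. This excludes wave breaking for $\alpha>\frac23$, which is the widest such range that we know of in the literature. Ehrnstr\"om and Wang \cite{EW} proved a lifespan $\epsilon^{-2}$ for small data. For $\alpha\le\frac12$, the $H^{\alpha/2}$ bound below the ground state is a classical variational fact \cite{W,HR,LPS2}. It leads to global weak solutions, but says nothing about their smoothness.

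Several of our tools have earlier sources. The modified energy method for quasilinear problems is due to Hunter, Ifrim, Tataru and Wong \cite{HITW}, and iterated multilinear corrections go back to \cite{CKSTT}. The use of corrected density-flux identities and interaction functionals to prove translation invariant bilinear bounds is due to Ifrim and Tataru \cite{IT1}. They also identified the $\epsilon^{-8}$ time scale for cubic flows without a defocusing condition \cite{IT2}. The phase correction in Section~\ref{s:str} is a version of Tao's gauge transform \cite{Tao}, see also \cite{HIKK,AL}. We use it in a parametrix, as Rodnianski and Tao do in \cite{RT}. Frequency dependent subdivision of time was used for the Benjamin--Ono equation by Koch and Tzvetkov \cite{KT}.

\section{Notations and preliminaries}\label{s:not}

\subsection{Multilinear forms}
We write $u(x)=\int e^{ix\xi}\hat u(\xi)\,d\xi$, $\tau_yu=u(\cdot+y)$ and $\omega(\xi)=\xi|\xi|^\alpha$. For $\xi\in\R^n$ we set
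\[
|\xi|=\max_j|\xi_j|,\qquad r=\sum_j\xi_j,\qquad \Omega=\sum_j\omega(\xi_j),\qquad \Gamma_n=\{r=0\}.
\]
To a function $\sigma$ on $\R^n$ we associate
\[
\sigma[u](x)=\frac1{n!}\int e^{ixr}\sigma(\xi)\prod_{j=1}^n\hat u(\xi_j)\,d\xi ,
\]
which depends only on the symmetrization of $\sigma$. For symmetric $\sigma$, define on $\R^{n+1}$
\[
\cN\sigma(\xi)=\sum_{i<j}(\xi_i+\xi_j)\,\sigma\big(\xi_i+\xi_j,(\xi_k)_{k\ne i,j}\big).
\]
A general $\sigma$ is symmetrized before $\cN$ is applied. The restriction of $\cN\sigma$ to $\Gamma_{n+1}$ depends only on that of $\sigma$ to $\Gamma_n$. If $u$ solves \eqref{fkdv}, then
\begin{equation}\label{dt}
\partial_t\sigma[u]=i(\Omega\sigma)[u]-i(\cN\sigma)[u],\qquad \partial_x\sigma[u]=i(r\sigma)[u].
\end{equation}

\subsection{Symbol classes}
Let $V$ be a Euclidean space and $0\le\theta<1$. We denote by $W^\theta$ the space of functions
\[
f(\xi)=\int_V e^{iy\cdot\xi}\,d\mu(y),\qquad \|f\|_{W^\theta}=\int_V(1+|y|)^\theta\,d|\mu|(y)<\infty .
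\]
Local membership is defined using smooth cutoffs. We need four facts.
\begin{enumerate}[label=(W\arabic*)]
\item $W^\theta$ is a Banach algebra containing $C_c^\infty$. It is stable under averaging, and $\|f\circ L\|_{W^\theta}\le\max(1,\|L\|)^\theta\|f\|_{W^\theta}$ for linear maps $L$.
\item If $f$ is in $W^\theta$ near a point where it does not vanish, then so is $1/f$. This is Wiener's lemma for Beurling algebras \cite{RS}.
\item If $d>\theta$ and the functions $K^{-d}f(K\cdot)$, $0<K\le1$, are bounded in $W^\theta_{loc}(V\setminus\{0\})$, then $f$ is in $W^\theta$ near the origin. Indeed, its dyadic pieces have norms $O(K^{d-\theta})$. In particular $|\xi|^d\in W^\theta_{loc}(\R)$.
\item Let $f\in W^\theta(\R)$, and let $I\ni\xi_0$ be an interval of length $\epsilon\le1$. On $I$, the function $f-f(\xi_0)$ agrees with a function of $W^0$ norm $O(\epsilon^\theta\|f\|_{W^\theta})$. This follows from $\|(e^{iy\eta}-1)\chi(\eta/\epsilon)\|_{W^0}\lesssim\min(1,\epsilon|y|)$ for $\chi\in C^\infty_c$.
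\end{enumerate}

From here on $0<\theta<\frac\alpha2$. Its value is chosen in Section~\ref{s:ee}.

\begin{definition}
A function $\sigma$ on $V$ is a symbol of order $d\ge1$ if the functions $K^{-d}\sigma(K\cdot)$, $K\ge1$, are bounded in $W^\theta_{loc}(V)$.
\end{definition}

Symbols are stable under products and linear substitutions. If $\sigma$ is in $W^\theta$ near the origin, then dyadic summation shows that it suffices to check boundedness in $W^\theta_{loc}(V\setminus\{0\})$. In particular, a symbol vanishing near the origin may be multiplied by a smooth homogeneous function. All symbols below have order at most $30$, so we do not record the orders. Since $s\ge100$, the identities \eqref{dt} hold in $C_tL^1_x$ for $n\ge2$.

\subsection{Multilinear bounds and division}
If $\sigma\in W^0$, then $\sigma[u]$ is an integral of products of translates of $u$ against a finite measure, so H\"older's inequality applies to it. For the same reason, all our multilinear bounds remain true if the copies of $u$ are replaced by arbitrary translates of $u$.

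\begin{lemma}\label{l:multi}
Let $\sigma$ be a symbol on $\R^n$ which vanishes near the origin. Then
\[
\Big|\int\sigma[u]\,dx\Big|\lesssim\|u\|_{\dot H^s}^2\|u\|_{L^\infty}^{n-2}.
\]
If $\sigma$ is supported in $\{|r|\le|\xi|/2\}$, the same bound holds for $\|\sigma[u]\|_{L^1}$.
\end{lemma}

\begin{proof}
The integral depends only on $\sigma|_{\Gamma_n}$, so after inserting a cutoff it suffices to prove the second claim. The part of $\sigma$ at $|\xi|\approx K\gtrsim1$ has $W^0$ norm $O(K^{30})$, and on its support two frequencies have size $K$. After a finite partition of unity, we place those two factors in $L^2$ and the others in $L^\infty$. Then we sum over dyadic $K$.
\end{proof}

To extend functions off $\Gamma_4$, we fix smooth functions $\psi_1,\dots,\psi_4$ on $\R^4\setminus\{0\}$ which are homogeneous of degree zero, are permuted along with the variables, and satisfy
\[
\operatorname{supp}\psi_k\subset\{|\xi_k|\ge|\xi|/2,\ |r|\le|\xi|/10\},\qquad \sum_k\psi_k=1\ \text{ on }\{|r|\le|\xi|/20\}.
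\]
On $\R^3$ we use $\psi_k(\xi_1,\xi_2,\xi_3,0)$, $k\le3$, which have the same properties. Let $\pi_k\xi=\xi-re_k\in\Gamma_n$.

\begin{lemma}\label{l:div}
Let $n\in\{3,4\}$, and suppose that $G$ and all $\xi_k\partial_kG$ are symbols on $\R^n$. Then, outside any neighborhood of the origin, the functions
\[
r^{-1}\psi_k\,(G-G\circ\pi_k),\qquad r^{-1}\Big(1-\sum_k\psi_k\Big)G
\]
agree with symbols.
\end{lemma}

\begin{proof}
The first function equals
\[
\int_0^1\frac{\psi_k(\xi)}{\xi_k-tr}\,(\xi_k\partial_kG)(\xi-tre_k)\,dt .
\]
Both $\psi_k/(\xi_k-tr)$ and $(1-\sum\psi_k)/r$ are homogeneous and smooth away from the origin.
\end{proof}

\section{Normal form analysis}\label{s:nf}

Let $\mathcal H$ be the class of smooth odd functions $h$ which vanish near $0$ and satisfy
\begin{equation}\label{h}
|h^{(j)}(\xi)|\le C_j|\xi|^{5-j},\qquad j\ge0 .
\end{equation}
The cubic and quartic corrections to the quadratic energy with weight $h(\xi)/\xi$ are
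\[
q_3=-\frac{h(\xi_1)+h(\xi_2)+h(\xi_3)}{\Omega}\ \text{ on }\Gamma_3,\qquad q_4=\frac{\cN q_3}{\Omega}\ \text{ on }\Gamma_4 .
\]

\begin{proposition}\label{p:nf}
For $h\in\mathcal H$, the functions $q_3,q_4$ extend across $\{\Omega=0\}$ to symmetric symbols which vanish near the origin, and
\begin{equation}\label{q30}
q_3(-x,x,0)=-h'(x)/\omega'(x).
\end{equation}
The extensions $\sigma_n^h=\sum_k\psi_k\cdot(q_n\circ\pi_k)$, $n=3,4$, have the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\sigma_3^h$, $\xi_k\partial_k\sigma_3^h$ and $\sigma_4^h$ are symbols which vanish near the origin.
\item $\Omega\sigma_4^h-\cN\sigma_3^h=rF_4^h$, where $F_4^h$ is a symbol which vanishes near the origin.
\item $\sigma_4^h(\xi_1,\xi_2,\xi_3,0)=\sigma_3^{h_1}(\xi_1,\xi_2,\xi_3)$, where $h_1=-\xi h'/\omega'\in\mathcal H$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vanishing near the origin is inherited from $h$. The constants in \eqref{h} do not change when $h$ is replaced by $K^{-5}h(K\cdot)$. This replaces $q_n$ by $K^{-4+(n-2)\alpha}q_n(K\cdot)$. It therefore suffices to prove $W^\theta$ bounds near each nonzero point which depend only on the $C_j$. By (W3), such bounds then also hold near the origin.

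\medskip
\noindent\emph{a) The cubic symbol.}
Let $G(x,p)=q_3(-x-p,x,p)$. If none of the three frequencies vanishes, then $\Omega\ne0$ because $\omega$ is strictly superadditive on $(0,\infty)$, and $G$ is smooth. Near a point with $p=0$ and $x\ne0$ we have
\[
G(x,p)=-\frac{h(p)/p-\int_0^1h'(x+tp)\,dt}{|p|^\alpha-\int_0^1\omega'(x+tp)\,dt}.
\]
The integrals are smooth and the denominator does not vanish. By (W1)--(W3), near such a point
\begin{equation}\label{conormal}
\partial_x^i(p\partial_p)^jG\in W^\theta,\qquad i,j\ge0 .
\end{equation}
This proves that $q_3$ is a symbol, and gives \eqref{q30}. On the support of $\psi_1$ we have $q_3\circ\pi_1=G(\xi_2,\xi_3)$ and $|\xi_2+\xi_3|\approx|\xi|$. By symmetry, the claims about $\sigma_3^h$ in (i) follow.

\medskip
\noindent\emph{b) The quartic symbol.}
On $\Gamma_4$ we use the coordinates $a=\xi_1+\xi_2$, $b=\xi_1+\xi_3$, $c=\xi_1+\xi_4$. The function $\Omega$ vanishes only when $abc=0$. This follows from superadditivity if three frequencies have the same strict sign, and from the strict convexity of $\omega$ on $[0,\infty)$ otherwise. Away from this set we apply (W2). The numerator $\cN q_3$ is symmetric and odd, so it also vanishes when $abc=0$. By symmetry it remains to work near a point $(x,-x,y,-y)$ with $|y|\le|x|$ and $x\neq0$.

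\smallskip
\emph{Case 1: $0<|y|<|x|$.} Here $\Omega$ is smooth and $\partial_a\Omega=\omega'(x)-\omega'(y)\ne0$. The only terms of $\cN q_3$ which are not smooth are $aq_3(a,\xi_3,\xi_4)$ and $-aq_3(-a,\xi_1,\xi_2)$. Thanks to the factor $a$, \eqref{conormal} gives $\partial_a\cN q_3\in W^\theta_{loc}$. The quotient $\cN q_3/a$ is an average of this derivative. Hence it lies in $W^\theta_{loc}$, and so does $q_4$.

\smallskip
\emph{Case 2: $|y|=|x|$.} We may assume that $y=-x$, so that $a=b=0$ at our point. Now $\Omega$ is smooth and $\partial_a\partial_b\Omega=\omega''(x)\ne0$. Each nonsmooth term of $\cN q_3$ is singular in only one of the variables $a,b$, and contains that variable as a factor. So $\partial_a\partial_b\cN q_3\in W^\theta_{loc}$ by \eqref{conormal}. We conclude by dividing both $\cN q_3$ and $\Omega$ by $ab$.

\smallskip
\emph{Case 3: $y=0$.} Write $\xi_3=p$, $\xi_4=p'$ and $\xi_{1,2}=\pm z-\frac12(p+p')$. Then
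\[
\frac{\Omega}{p+p'}=\int_0^1\omega'\big(tp-(1-t)p'\big)\,dt-\int_0^1\omega'\big(t\xi_1-(1-t)\xi_2\big)\,dt
\]
is in $W^\theta_{loc}$ and does not vanish at our point. So we must divide $\cN q_3$ by $p+p'$. The terms from the pairs $\{1,2\}$ and $\{3,4\}$ contain this factor explicitly. The other four terms add up to $U(z,p,p')+U(z,p',p)$, where
\[
U(z,p,p')=(\xi_1+p')\,q_3(\xi_1+p',\xi_2,p)+(\xi_2+p')\,q_3(\xi_1,\xi_2+p',p).
\]
By \eqref{conormal}, $\partial_{p'}U\in W^\theta_{loc}$. Modulo $(p+p')W^\theta_{loc}$, the four terms thus equal $U_0(z,p)+U_0(z,p')$, where
\begin{align*}
U_0(z,p)&=U(z,p,-p)=(z-p)\,q_3(z-p,-z,p)-(z+p)\,q_3(z,-z-p,p)\\
&=-p\Big(G(z-p,p)+G(z,p)+z\int_0^1\partial_xG(z-tp,p)\,dt\Big).
\end{align*}
Since $q_3$ is even and symmetric, the first line shows that $U_0$ is odd in $p$. The second line and \eqref{conormal} show that $\partial_pU_0\in W^\theta_{loc}$. Therefore
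\[
U_0(z,p)+U_0(z,p')=U_0(z,p)-U_0(z,-p')\in(p+p')W^\theta_{loc}.
\]
So $q_4$ is a symbol, which completes (i).

\medskip
\noindent\emph{c) The identities.}
Put $\mathcal G=\cN\sigma_3^h$. By (i), all $\xi_k\partial_k\mathcal G$ are symbols. Indeed, a derivative which falls on the argument $\xi_i+\xi_j$ is accompanied by the factor $\xi_i+\xi_j$. Since $\mathcal G=\Omega q_4$ on $\Gamma_4$,
\[
\Omega\sigma_4^h-\mathcal G=\sum_k\psi_k\Big((\Omega-\Omega\circ\pi_k)\,(q_4\circ\pi_k)-(\mathcal G-\mathcal G\circ\pi_k)\Big)-\Big(1-\sum_k\psi_k\Big)\mathcal G .
\]
Lemma~\ref{l:div} now gives (ii). Finally, for $\xi'\in\Gamma_3$, \eqref{q30} gives
\[
\cN q_3(\xi',0)=-\sum_{l=1}^3\xi_l\,q_3(-\xi_l,\xi_l,0)=-\sum_{l=1}^3h_1(\xi_l).
\]
Thus $q_4(\cdot,0)$ is the cubic symbol associated with $h_1$. By our choice of the cutoffs $\psi_k$, this is (iii).
\end{proof}

\section{Modified energy densities}\label{s:dens}

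We now correct the density $|g(D)u|^2$. Here $g=\chi$ or $g=|\xi|^{\frac\alpha2}\chi$, where $\chi\in C_c^\infty(\R)$ is real and constant near $0$.

\begin{proposition}\label{p:dens}
There are symbols $\sigma_n,F_n,Z_n$ on $\R^n$ such that, for solutions of \eqref{fkdv},
\begin{equation}\label{df}
\partial_t\be=\partial_x\bff+\bz,\qquad \be=\sum_{n=2}^5\sigma_n[u],\quad \bff=\sum_{n=2}^6F_n[u],\quad \bz=iZ_5[u]+iZ_6[u].
\end{equation}
They have the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\sigma_2=g(\xi_1)g(-\xi_2)+g(-\xi_1)g(\xi_2)$, so that $\sigma_2[u]=|g(D)u|^2$, and
\[
F_2=\sigma_2\int_0^1\omega'\big(t\xi_1-(1-t)\xi_2\big)\,dt .
\]
\item For some constant $c_1$, the symbols $\sigma_3+c_1,\sigma_4,\sigma_5,Z_5,Z_6$ vanish near the origin and are supported in $\{|r|\le|\xi|/10\}$.
\item $Z_5$ is supported in $\{|\xi_5|\le\frac45|\xi|\}$ and vanishes when $\xi_5=0$.
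\item If $g=0$ on $(-\rho,\rho)$, then all the symbols vanish near the origin, and $\sigma_3=F_3=0$ where $|\xi|+|r|<\rho$.
\item If $g=|\xi|^{\frac\alpha2}\chi$ is supported in $[-\rho,\rho]$, then $\sigma_3=F_3=0$ at all points $(\xi_1,\xi_2,0)$ with $|\xi_1|,|\xi_2|>\rho$ and $|r|<|\xi|/20$.
\end{enumerate}
\end{proposition}

\begin{proof}
We match terms of equal degree using \eqref{dt}. With the definitions in (i), $\Omega\sigma_2=rF_2$.

\medskip
\noindent\emph{Degrees three and four.}
Near zero, $m(\xi)=\sigma_2(\xi,-\xi)$ equals $c_0+c_1|\xi|^\alpha$, where $c_1=0$ if $g=\chi$ and $c_0=0$ otherwise. Let
\[
h=\xi m-c_0\xi-c_1\omega\in\mathcal H,\qquad \sigma_3=\sigma_3^h-c_1,\qquad \sigma_4=\sigma_4^h,\qquad F_4=F_4^h+3c_1 .
\]
Then $\Omega\sigma_4-\cN\sigma_3=rF_4$. On $\Gamma_3$ we have $\cN\sigma_2=-\sum\xi_lm(\xi_l)=\Omega\sigma_3$, and we set
\[
F_3=(\Omega\sigma_3-\cN\sigma_2)/r .
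\]
Since $\theta<\frac\alpha2$, both $g$ and $\xi g'$ are in $W^\theta$. Hence Lemma~\ref{l:div} applies to the numerator. Near the origin $F_3$ is either constant or homogeneous of degree $\alpha$. By (W3) it is a symbol.

\medskip
\noindent\emph{Degree five.}
Write $\xi=(\xi',\xi_5)$. Parts (ii) and (iii) of Proposition~\ref{p:nf} give
\[
\cN\sigma_4(\xi',0)=\big(r\sigma_4+\cN\sigma_3^{h_1}\big)(\xi')=\big(\Omega\sigma_4^{h_1}+r(\sigma_4-F_4^{h_1})\big)(\xi').
\]
Therefore the symbol
\[
G_5(\xi)=\cN\sigma_4(\xi)-\Omega(\xi)\,\sigma_4^{h_1}(\xi')-r(\xi)\,(\sigma_4-F_4^{h_1})(\xi')
\]
vanishes when $\xi_5=0$.

On $\Gamma_5$ at least three frequencies have the same sign, so $\min_j|\xi_j|\le\frac23|\xi|$. Hence there is a smooth homogeneous partition of unity
\begin{equation}\label{part}
1=\phi_0+\phi_1+\dots+\phi_5,\qquad \operatorname{supp}\phi_5\subset\{|r|\le|\xi|/10,\ |\xi_5|\le\tfrac45|\xi|\},
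\end{equation}
where $\phi_0$ vanishes near $\Gamma_5\setminus\{0\}$ and $\phi_1,\dots,\phi_4$ arise from $\phi_5$ by permuting variables. By symmetry, $\cN\sigma_4$ and $(\phi_0+5\phi_5)\cN\sigma_4$ define the same form. We set
\[
\sigma_5=5\phi_5\,\sigma_4^{h_1}(\xi'),\qquad Z_5=-5\phi_5G_5,\qquad F_5=-5\phi_5\,(\sigma_4-F_4^{h_1})(\xi')-r^{-1}\phi_0\,\cN\sigma_4 .
\]
Then $\Omega\sigma_5-(\phi_0+5\phi_5)\cN\sigma_4=rF_5+Z_5$.

\medskip
\noindent\emph{Degree six.}
A homogeneous cutoff near $\Gamma_6$ splits $-\cN\sigma_5$ as $Z_6+rF_6$. This proves \eqref{df} and (i)--(iii).

\medskip
In case (iv) we have $c_0=c_1=0$. The formulas for $\sigma_3$ and $\cN\sigma_2$ evaluate $h$ and $g$ only at $\pm\xi_j$ and $\pm(r-\xi_j)$, which gives the claim. In case (v) we have $h=-c_1\omega$ outside $[-\rho,\rho]$. At the points in question \eqref{q30} then gives $\sigma_3^h=c_1$, so $\sigma_3=0$. There also $\cN\sigma_2=r\big(\sigma_2(\xi_1,\xi_2)+\sigma_2(r,0)\big)=0$. So $F_3=0$ when $r\ne0$, and by continuity when $r=0$.
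\end{proof}

\section{Energy estimates and the absence of wave breaking}\label{s:ee}

In this section $u$ is as in Theorem~\ref{t:energy}. Implicit constants may depend on $\alpha,s,R,\gamma,\gamma'$ and on the symbols and cutoffs involved, but never on $u$, $T$ or $\lambda$. We fix
\[
\delta=\min\big\{\min(\alpha,3\alpha-1)-\gamma,\ \tfrac14(3\alpha-1)-\gamma'\big\}\in(0,1),\qquad \theta=(1-\delta)\tfrac\alpha2 .
\]
For $\lambda\ge\Lambda$ we consider the rescaled solution $u^\lambda$ on $[0,\lambda^{1+\alpha}T]$, and we set
\[
\nu=\lambda^{\frac12-\alpha-s}E\le1,\qquad \ell=\max(1,\lambda^{\frac12-\alpha}).
\]
By \eqref{scaling} and \eqref{control},
\begin{equation}\label{resc}
\begin{gathered}
\|u^\lambda\|_{L^\infty\dot H^s}\le\nu,\qquad \|u^\lambda\|_{L^\infty\dot H^{\alpha/2}}\lesssim1,\qquad \|u^\lambda\|_{L^\infty L^2}\lesssim\ell,\\
\ell^2\|u^\lambda\|_{L^\infty_{t,x}}+\|u^\lambda\|_{L^4L^\infty}\lesssim\lambda^{-\delta}.
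\end{gathered}
\end{equation}

\subsection{Bilinear and quintic bounds}
We call a pair $\varphi,\psi\in C_c^\infty(\R)$ \emph{separated} if, for some $\rho>0$, $\psi$ is supported in $\{|\xi|<\rho\}$ and $\varphi$ in $\{|\xi|>\rho\}$. For $0\le\beta\le1$, let $P(\beta)$ be the statement that for every separated pair
\begin{equation}\label{P}
\big\|\varphi(D)u^\lambda\cdot\tau_y|D|^{\frac\alpha2}\psi(D)u^\lambda\big\|_{L^2_{t,x}}+\ell^{-1}\big\|\varphi(D)u^\lambda\cdot\tau_y\psi(D)u^\lambda\big\|_{L^2_{t,x}}\lesssim\lambda^\beta\nu ,
\end{equation}
uniformly in $\lambda\ge\Lambda$ and $y\in\R$. H\"older's inequality and \eqref{resc} give $P(1)$. We will improve this to $P(0)$ in finitely many steps.

\begin{lemma}\label{l:five}
Assume $P(\beta)$. Let $\sigma$ be a symbol on $\R^5$ which vanishes near the origin.
\begin{enumerate}[label=(\alph*)]
\item We have $\|\int\sigma[u^\lambda]\,dx\|_{L^1_t}\lesssim\ell\lambda^{\beta-\delta}\nu^2$.
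\item If $\sigma$ vanishes when $\xi_5=0$, and is supported in $\{|\xi_5|+|r|\le\kappa|\xi|\}$ for some $\kappa<1$, then
\[
\|\sigma[u^\lambda]\|_{L^1_{t,x}}\lesssim\lambda^{\beta-\delta}\nu^2 .
\]
If the support condition holds only on $\Gamma_5$, the same bound holds for $\|\int\sigma[u^\lambda]\,dx\|_{L^1_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\ge1$. Rescaling \eqref{P} for $u^{K\lambda}$, we see that \eqref{P} holds for the multipliers $\varphi(D/K)$, $\psi(D/K)$ with an additional factor $K^{4-s}$ on the right. Next, $(\tau_z-1)|D|^{-\frac\alpha2}$ is convolution with a multiple of $|x+z|^{\frac\alpha2-1}-|x|^{\frac\alpha2-1}$, whose $L^1$ norm is $C|z|^{\frac\alpha2}$. Since $\min(\ell,|z|^{\frac\alpha2})\le\lambda^\delta|z|^\theta$, we obtain
\begin{equation}\label{diff}
\big\|\varphi(D/K)u^\lambda\cdot\tau_y(\tau_z-1)\psi(D/K)u^\lambda\big\|_{L^2_{t,x}}\lesssim|z|^\theta K^{4-s}\lambda^{\beta+\delta}\nu .
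\end{equation}
This also holds for any fixed $K<1$, by changing the pair $\varphi,\psi$.

We begin with (b). On the support of $\sigma$ the largest frequency is among the first four, say $|\xi_1|=|\xi|$. Then $|\xi_2+\xi_3+\xi_4|\ge(1-\kappa)|\xi|$, so, say, $|\xi_2|\approx|\xi|$. We decompose $\sigma$ dyadically, and then use one fixed finite partition of unity on each rescaled annulus. Up to relabeling, a piece $\sigma_K$ at scale $K\gtrsim1$ is unchanged upon multiplication by $\varphi(\xi_1/K)\varphi_1(\xi_2/K)\psi(\xi_5/K)$. Here $\varphi,\psi$ are separated, $\varphi_1\in C_c^\infty(\R\setminus\{0\})$, and these cutoffs come from a finite family independent of $K$. Since $\sigma_K$ vanishes when $\xi_5=0$,
\[
\sigma_K(\xi)=\int e^{iy'\cdot\xi'}(e^{iy_5\xi_5}-1)\,d\mu(y),\qquad \int(1+|y|)^\theta\,d|\mu|\lesssim K^{30}.
\]
We estimate the product of the first and fifth factors by \eqref{diff}. The second factor goes in $L^\infty L^2$ and the other two in $L^4L^\infty$. The result is $O(K^{34-2s}\lambda^{\beta-\delta}\nu^2)$, which is summable in $K$. The last assertion in (b) follows by inserting a homogeneous cutoff.

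For (a), the partition \eqref{part} reduces matters to a symbol supported as in (b). We repeat the argument, using the second term in \eqref{P} in place of \eqref{diff}.
\end{proof}

Let $\be,\bz$ be as in Proposition~\ref{p:dens}, evaluated at $u^\lambda$. Assuming $P(\beta)$, Lemmas~\ref{l:multi} and~\ref{l:five}(b) and the bounds \eqref{resc} give
\begin{equation}\label{ez}
\big\|\be-|g(D)u^\lambda|^2\big\|_{L^\infty L^1}\lesssim\lambda^{-\delta}(\nu^2+|c_1|),\qquad \|\bz\|_{L^1_{t,x}}\lesssim\lambda^{\beta-\delta}\nu^2 .
\end{equation}
The constant part of $\sigma_3$ was estimated using $\|(u^\lambda)^3\|_{L^1}\lesssim\ell^2\|u^\lambda\|_{L^\infty}$. Recall that $c_1=0$ if $g$ vanishes near $0$.

\begin{proposition}\label{p:bil}
$P(\beta)$ implies $P(\max(0,\beta-\frac\delta2))$. Consequently $P(0)$ holds.
\end{proposition}

\begin{proof}
In this proof we write $u$ for $u^\lambda$. Given a separated pair, take a real smooth partition of unity by functions which are supported in intervals of a small length $\epsilon$ and are constant near $0$. The operators $\varphi(D)$ and $\psi(D)$ have integrable kernels. It therefore suffices to estimate
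\[
B=\sup_y\|w\,\tau_y\tilde w\|_{L^2_{t,x}}<\infty,\qquad w=\chi(D)u,\qquad \tilde w=\tilde g(D)u .
\]
Here $\chi,\tilde\chi$ are members of the partition whose supports meet those of $\varphi,\psi$ respectively. There are two cases:
\[
\tilde g=\tilde\chi,\ \ A=\ell^2\quad\text{(mass case)},\qquad\qquad \tilde g=|\xi|^{\frac\alpha2}\tilde\chi,\ \ A=1\quad\text{(energy case)}.
\]
We will show that
\begin{equation}\label{goal}
B^2\lesssim A\,(1+\lambda^{2\beta-\delta})\,\nu^2 .
\end{equation}
There are numbers $0<\rho_0<\rho_3$ such that $|\xi|\le\rho_0$ on $\operatorname{supp}\tilde\chi$ and $\rho_3\le|\xi|\le\rho_3+\epsilon$ on $\operatorname{supp}\chi$. The gap $\rho_3-\rho_0$ is bounded below as $\epsilon\to0$, and we take $\epsilon$ much smaller than this gap.

Let $\be,\bff,\bz$ be given by Proposition~\ref{p:dens} for $\chi$ and the solution $u$. Let $\tilde\be,\tilde\bff,\tilde\bz$ be those for $\tilde g$ and the solution $\tau_yu$. By \eqref{df},
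\[
\frac d{dt}\iint_{x<x'}\be(x)\tilde\be(x')\,dx\,dx'=\int(\bff\,\tilde\be-\be\,\tilde\bff)\,dx+\iint_{x<x'}\big(\bz(x)\tilde\be(x')+\be(x)\tilde\bz(x')\big)\,dx\,dx' .
\]
By \eqref{resc} and \eqref{ez} we have $\|\be\|_{L^\infty L^1}\lesssim\nu^2$ and $\|\tilde\be\|_{L^\infty L^1}\lesssim A$. Integrating in time, and using $\nu\le1$, we get
\begin{equation}\label{inter}
\Big|\iint(\bff\,\tilde\be-\be\,\tilde\bff)\,dx\,dt\Big|\lesssim A\,(1+\lambda^{\beta-\delta})\,\nu^2 .
\end{equation}
We sort the terms on the left by degree. Their symbols all vanish near the origin, by Proposition~\ref{p:dens}(iv).

\medskip
\noindent\emph{Quartic terms.}
Let $v,\tilde v$ be values of $\omega'$ on the supports of $\chi,\tilde\chi$. Then $v-\tilde v\ge c>0$, with $c$ independent of $\epsilon$. By Proposition~\ref{p:dens}(i) and (W4),
\[
F_2[u]=v|w|^2+\int\tau_{y_1}w\;\overline{\tau_{y_2}w}\;d\mu(y_1,y_2),\qquad \|\mu\|\le C\epsilon^\theta ,
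\]
with $C$ independent of $\epsilon$. The same holds for $\tilde F_2$, with $\tilde v$ and $\tilde w$. By Cauchy--Schwarz, the quartic terms contribute
\[
(v-\tilde v)\|w\,\tau_y\tilde w\|_{L^2_{t,x}}^2+O(\epsilon^\theta B^2).
\]
We fix $\epsilon$ so small that this error is absorbed after taking the supremum in $y$. It remains to bound all other terms by the right side of \eqref{goal}.

\medskip
\noindent\emph{Terms of degree at least six.}
By Lemma~\ref{l:multi} these are $O(\nu^2\|u\|_{L^4L^\infty}^4)=O(\nu^2)$.

\medskip
\noindent\emph{Quintic terms.}
In the mass case Lemma~\ref{l:five}(a) suffices. In the energy case we cannot afford the factor $\ell$, and we distinguish two kinds of terms. In both, the quadratic factor has frequency at most $\epsilon$. Hence, on $\Gamma_5$, the frequencies of the cubic factor satisfy $|\xi_1+\xi_2+\xi_3|\le\epsilon$.

\smallskip
\emph{(a) The cubic factor is $\sigma_3$ or $F_3$.} By Proposition~\ref{p:dens}(iv), one of its frequencies has size at least $\rho_3-\epsilon$. The quadratic factor is $\tilde\sigma_2$ or $\tilde F_2$. It is supported in $|\xi_5|\le\rho_0$, and vanishes when $\xi_5=0$. So Lemma~\ref{l:five}(b) applies.

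\smallskip
\emph{(b) The cubic factor is $\tilde\sigma_3$ or $\tilde F_3$.} The quadratic factor is then a form in $w,\bar w$. We insert a smooth cutoff to $|\xi_1+\xi_2+\xi_3|\le2\epsilon$. Choose $\max(\rho_0,\frac9{10}\rho_3)<\rho_1<\rho_2<\rho_3$, and a cutoff $\zeta$ which equals $1$ on $[-\rho_1,\rho_1]$ and is supported in $[-\rho_2,\rho_2]$. We split each input of the cubic factor into a slow part $\zeta(D)u$ and a fast part $(1-\zeta(D))u$.
\begin{itemize}
\item Suppose that at least two inputs are slow. Then the symbol has compact support. We pair two slow inputs with $w$ and $\bar w$, and apply $P(\beta)$ to the separated pair $\chi,\zeta$. This gives $\|u\|_{L^\infty_{t,x}}(\ell\lambda^\beta\nu)^2\lesssim\lambda^{2\beta-\delta}\nu^2$.
\item Suppose that exactly one input is slow. Its frequency is at most $\rho_2$, while that of $w$ is at least $\rho_3$. By Proposition~\ref{p:dens}(v), the symbol vanishes when the slow frequency is zero. So Lemma~\ref{l:five}(b) applies.
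\item Suppose that all inputs are fast. Two of their frequencies have the same sign, so the third has size at least $2\rho_1-2\epsilon>\frac32(\rho_3+\epsilon)$. Now Lemma~\ref{l:five}(b) applies with $w$ as the fifth factor.
\end{itemize}
This proves \eqref{goal}.
\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
Let $g\in C_c^\infty(\R\setminus\{0\})$ be real and equal to $1$ for $1\le|\xi|\le2$. We integrate \eqref{df}, and use \eqref{ez} with $\beta=0$ and $c_1=0$. This gives
\[
\|g(D)u^\lambda\|_{L^\infty L^2}^2\le\|g(D)u^\lambda(0)\|_{L^2}^2+C\lambda^{-\delta}\nu^2 .
\]
In the original variables this reads
\[
\lambda^{2s}\|g(D/\lambda)u\|_{L^\infty L^2}^2\le\lambda^{2s}\|g(D/\lambda)u_0\|_{L^2}^2+C\lambda^{-\delta}E^2 .
\]
We sum over $\lambda=2^j\Lambda$, $j\ge0$. The frequencies below $\Lambda$ contribute $O(\Lambda^{2s-\alpha})=O(\Lambda^{\frac13-\alpha}E^2)$ to the squared $H^s$ norm. Therefore
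\[
E^2\lesssim1+\|u_0\|_{H^s}^2+(\Lambda^{-\delta}+\Lambda^{\frac13-\alpha})E^2 .
\]
If $\Lambda$ exceeds a fixed constant, the last term is absorbed on the left. Otherwise $E=\Lambda^{s-\frac16}$ is bounded by a fixed constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:break}]
Suppose that $T^*<\infty$ and that $u$ is bounded. Then
\[
\cK(u)\le2H(u_0)+\tfrac13\|u\|_{L^\infty}M(u_0)
\]
is bounded too. We apply Theorem~\ref{t:energy} with $\gamma=\gamma'=0$ on $[t_0,T]$, where $t_0=\max(0,T^*-1)$ and $T<T^*$. It bounds the $H^s$ norm uniformly in $T$, which is a contradiction.
\end{proof}

\section{Strichartz estimates and global solutions}\label{s:str}

\subsection{A linear estimate}
The low--high interactions cannot be removed by a bounded normal form, so we keep them in the linear operator
\[
L=\partial_t-i\omega(D)+b\partial_x+\tfrac12b_x .
\]

\begin{lemma}\label{l:lin}
There is $\epsilon_0>0$ such that the following holds on every compact interval $I$, with a constant independent of $I$. Let $b,d\in C(I;L^2)$ be real, with frequencies in $[-\frac1{10},\frac1{10}]$, and assume that
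\[
b_t=\partial_x(|D|^\alpha b+d),\qquad \|b\|_{L^\infty_{t,x}}+\int_I\big(\|b\|_{L^\infty}^2+\|d\|_{L^\infty}\big)\,dt\le\epsilon_0 .
\]
If $w\in C^1(I;L^2)$ has frequencies in $[\frac13,\frac52]$ and $Lw=f_1+f_2$, then
\[
\|w\|_{L^4L^\infty}\lesssim\|w\|_{L^\infty L^2}+\|f_1\|_{L^1L^2}+\|f_2\|_{L^{4/3}L^1}.
\]
\end{lemma}

\begin{proof}
In $L$ we may replace $\omega$ by a real $C_c^\infty$ function $\int k(y)e^{iy\xi}dy$ which agrees with $\omega$ on $[\frac18,4]$. Let $t_0$ be the left endpoint of $I$.

\medskip
\noindent\emph{a) The phase.}
For $\frac14\le\xi\le3$ and $|\eta|\le\frac19$, set
\[
v(\xi,\eta)=\int_0^1\omega'(\xi+t\eta)\,dt>|\eta|^\alpha,\qquad p(\xi,\eta)=\frac{\xi+\eta/2}{v(\xi,\eta)-|\eta|^\alpha}.
\]
We multiply $p$ by an even cutoff in $\eta$ which equals $1$ on $[-\frac1{10},\frac1{10}]$. Then we write $p=p_0+\eta p_1$, with $p_0,p_1$ real and even in $\eta$. These are rational functions of $|\eta|^\alpha$ with smooth coefficients and nonvanishing denominators. By (W2), they and their $\xi$ derivatives are bounded in $W^0(\R_\eta)$.

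By the equation for $b$, there is a real function $\Phi_0(t,x,\xi)$ with
\[
\partial_x\Phi_0=p_0(\xi,D)b,\qquad \partial_t\Phi_0=p_0(\xi,D)(|D|^\alpha b+d),\qquad \Phi_0(t_0,0,\xi)=0 .
\]
Then $\Phi=\Phi_0-ip_1(\xi,D)b$ satisfies the first two relations with $p$ in place of $p_0$. For all $j\ge0$,
\begin{equation}\label{phase}
\begin{gathered}
|\partial_\xi^j\Phi_x|+|\partial_\xi^j\operatorname{Im}\Phi|\lesssim\|b(t)\|_{L^\infty},\\
|\partial_\xi^j(\Phi_0(t,x,\xi)-\Phi_0(t',x,\xi))|\lesssim\epsilon_0(1+|t-t'|).
\end{gathered}
\end{equation}
Let $S=x\xi+t\omega(\xi)+\Phi$ and $\Delta=\Phi(t,x+y,\xi)-\Phi(t,x,\xi)$. Since $i\int k(y)e^{iy\xi}\Delta\,dy=v(\xi,D)\Phi_x$, we have
\[
e^{-iS}Le^{iS}=i\big(\Phi_t-v(\xi,D)\Phi_x+(\xi+\tfrac12D)b\big)+ib\Phi_x-i\int k(y)e^{iy\xi}(e^{i\Delta}-1-i\Delta)\,dy .
\]
By the choice of $p$, the first bracket equals $p(\xi,D)d$. Using \eqref{phase} we conclude that
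\begin{equation}\label{err}
|\partial_\xi^j(e^{-iS}Le^{iS})|\lesssim\|b(t)\|_{L^\infty}^2+\|d(t)\|_{L^\infty}.
\end{equation}

\medskip
\noindent\emph{b) The parametrix.}
Take a real $\chi\in C_c^\infty((\frac14,3))$ equal to $1$ on $[\frac13,\frac52]$, and define
\[
\mathcal T(t)h(x)=\int e^{iS(t,x,\xi)}\chi(\xi)h(\xi)\,d\xi .
\]
The kernel of $\mathcal T(t)\mathcal T(t')^*$ is an oscillatory integral in $\xi$. Its amplitude is $\chi^2(1+O_{C^\infty}(\epsilon_0))$, and its phase is
\[
\Psi=(x-x')\xi+(t-t')\omega(\xi)+\Phi_0(t,x,\xi)-\Phi_0(t',x',\xi).
\]

Let first $t=t'$. By \eqref{phase} and integration by parts, the kernel decays rapidly in $x-x'$. It also differs from the kernel of $2\pi\chi^2(D)$ by $O(\epsilon_0\langle x-x'\rangle)$, hence by $O(\epsilon_0^{1/2}\langle x-x'\rangle^{-2})$. Therefore $\mathcal T(t)$ is bounded on $L^2$. Since $\chi^2(D)w=w$, we also get
\begin{equation}\label{recover}
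\|w(t)\|_{L^\infty}\lesssim\|\mathcal T(t)\mathcal T(t)^*w(t)\|_{L^\infty}.
\end{equation}

For general $t,t'$ the kernel is $O(|t-t'|^{-\frac12})$. This is trivial when $|t-t'|\le1$. Otherwise, if $|x-x'|\ge C|t-t'|$ with $C$ large, then $|\Psi'|\approx|x-x'|$ and $|\Psi''|\lesssim|x-x'|$, and we integrate by parts. In the remaining case $|\Psi''|\approx|t-t'|$ for small $\epsilon_0$, and van der Corput's lemma applies. By the Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument,
\begin{equation}\label{TT}
\|\mathcal T(t)h\|_{L^4L^\infty}\lesssim\|h\|_{L^2},\qquad \Big\|\int_{t_0}^t\mathcal T(t)\mathcal T(t')^*f_2(t')\,dt'\Big\|_{L^4L^\infty}\lesssim\|f_2\|_{L^{4/3}L^1}.
\end{equation}

\medskip
\noindent\emph{c) Conclusion.}
The operator $\mathcal E=L\mathcal T$ has the same form as $\mathcal T$, with the additional amplitude $e^{-iS}Le^{iS}$. We cut this amplitude off near $\operatorname{supp}\chi$ and expand it in a Fourier series in $\xi$. Then \eqref{err} and the boundedness of $\mathcal T$ give $\int_I\|\mathcal E(t)\|_{L^2\to L^2}\,dt\lesssim\epsilon_0$. Since $L-\partial_t$ is skew-adjoint,
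\[
\partial_t(\mathcal T^*w)=\mathcal T^*f_1+\mathcal E^*w+\mathcal T^*f_2 .
\]
We integrate from $t_0$ and apply $\mathcal T(t)$. The lemma follows from \eqref{recover}, \eqref{TT} and Minkowski's inequality.
\end{proof}

\subsection{The nonlinear estimate}

\begin{proof}[Proof of Theorem~\ref{t:str}]
Put $X=\|u\|_{L^4L^\infty}<\infty$ and $Y=1+\|u\|_{L^\infty H^{s_1}}$. Let $\varphi\in C_c^\infty((\frac12,2))$ be real and generate a dyadic partition of unity on $(0,\infty)$. Let $\zeta\in C_c^\infty((-\frac1{10},\frac1{10}))$ be real, even, and equal to $1$ near $0$. For dyadic $\lambda\ge\lambda_0(R)$ we set
\[
U=u^\lambda,\qquad \epsilon=R\lambda^{\frac{1-3\alpha}2},\qquad N=\lambda^{\frac12-\alpha-s_1}Y .
\]
Then $\|U\|_{\dot H^{\alpha/2}}\le\epsilon\ll1$ and $\|U\|_{\dot H^{s_1}}\le N$. By Bernstein's inequality, the part of $U$ at frequencies $\lesssim K$ is $O(\epsilon K^{\frac{1-\alpha}2})$ in $L^\infty$. We use Lemma~\ref{l:lin} with $b=\zeta(D)U$ and $d=-\frac12\zeta(D)(U^2)$.

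\medskip
\noindent\emph{a) The normal form.}
We have $L\varphi(D)U=-i\,n[U]$, where
\[
n(\xi,\eta)=(\xi+\eta)\varphi(\xi+\eta)-(\xi+\tfrac\eta2)\zeta(\eta)\varphi(\xi)-(\eta+\tfrac\xi2)\zeta(\xi)\varphi(\eta).
\]
This function is smooth, is supported in the strip $\frac25\le\xi+\eta\le\frac{21}{10}$, and vanishes when $\xi\eta=0$. Define
\[
q=-\frac{n}{\omega(\xi+\eta)-\omega(\xi)-\omega(\eta)},\qquad w=\varphi(D)U+q[U].
\]
In the strip the denominator vanishes only when $\xi\eta=0$. As in part a) of the proof of Proposition~\ref{p:nf}, we get $q\in W^0_{loc}$. For $|\xi|\approx K\gg1$ we have
\[
q=\frac{\varphi(r)}{\int_0^1\omega'(\xi-tr)\,dt-|r|^\alpha},\qquad r=\xi+\eta ,
\]
so $K^\alpha q$ is uniformly smooth in $(\xi/K,r)$. Hence $q=q^0+\sum_{K\gg1}q^K$. Here $q^0\in W^0$ has compact support, while $q^K$ is supported in $|\xi|\approx|\eta|\approx K$ and has $W^0$ norm $O(K^{-\alpha})$. On the support of $q^0$, at least one frequency has size $\ge\frac15$. Since $\alpha>\frac{1-\alpha}2$, we obtain at each time
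\begin{equation}\label{qb}
\|q[U]\|_{L^\infty}\lesssim\epsilon\|U\|_{L^\infty},\qquad \|q[U]\|_{L^2}\lesssim N\min(\epsilon,\|U\|_{L^\infty}).
\end{equation}

Denote by $q(\cdot,\cdot)$ the bilinear operator with symbol $q$, so that $q[U]=\frac12q(U,U)$. The quadratic terms cancel, and $Lw=f_1+f_2$ with
\[
f_1=(b\partial_x+\tfrac12b_x)q[U]-\tfrac12q^0(U,\partial_x(U^2)),\qquad f_2=-\tfrac12\sum_{K\gg1}q^K(U,\partial_x(U^2)).
\]
We have $\|U^2\|_{\dot H^{s_1}}\lesssim N\|U\|_{L^\infty}$, and therefore
\[
\|f_1\|_{L^2}\lesssim N\|U\|_{L^\infty}^2,\qquad \|f_2\|_{L^1}\lesssim\sum_{K\gg1}K^{1-\alpha-2s_1}N^2\|U\|_{L^\infty}\lesssim N^2\|U\|_{L^\infty}.
\]

\medskip
\noindent\emph{b) Subdivision of time.}
We divide $[0,\lambda^{1+\alpha}T]$ into intervals $I$ with $\int_I\|U\|_{L^\infty}^2\,dt\ll\epsilon_0$ and $|I|\le N^{-4}$. The number of intervals needed is
\[
\lesssim1+\lambda^{1-\alpha}X^2+\lambda^{1+\alpha}N^4\lesssim\lambda^{1-\alpha}(X^2+Y^4).
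\]
On each of them Lemma~\ref{l:lin} gives $\|w\|_{L^4L^\infty}\lesssim N+N^2|I|^{\frac14}\lesssim N$. We sum fourth powers and use \eqref{qb}. Undoing the scaling multiplies $L^4L^\infty$ norms by $\lambda^{\frac{3\alpha-1}4}$, so we arrive at
\[
\|\varphi(D/\lambda)u\|_{L^4L^\infty}\lesssim\lambda^{\frac{1-\alpha}2-s_1}\,Y(X^{\frac12}+Y)+R\lambda^{\frac{1-3\alpha}2}X .
\]
Since $u$ is real, the same bound holds at negative frequencies. The frequencies below $\lambda_0$ contribute $O(\lambda_0^{1/2}R)$. We sum over $\lambda\ge\lambda_0$, taking $\lambda_0$ so large that the last term is absorbed. This yields $X\lesssim_R YX^{\frac12}+Y^2$, and hence $X\lesssim_RY^2$.
\end{proof}

\subsection{Continuation and global existence}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
We first show that if $T^*<\infty$, then $u$ is unbounded in $H^{\alpha/2}$. Suppose otherwise. Consider an interval $[t_0,T]$ as in the proof of Theorem~\ref{t:break}, and define $\Lambda$ on it as in Theorem~\ref{t:energy}. By interpolation,
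\[
\|u\|_{L^\infty H^a}\lesssim\Lambda^{(a-\frac\alpha2)\frac{s-1/6}{s-\alpha/2}},\qquad \tfrac\alpha2\le a\le s .
\]
We use this with $a$ slightly larger than $\frac12$ in Sobolev's inequality, and with $a=s_1$ slightly larger than $\frac{1-\alpha}2$ in Theorem~\ref{t:str}. For large $s$ we obtain \eqref{control}, with a constant independent of $T$. The exponent $\gamma$ is arbitrarily close to $\frac{1-\alpha}2$, and $\gamma'$ is arbitrarily close to $1-2\alpha$. Now
\[
\frac{1-\alpha}2<3\alpha-1\iff\alpha>\frac37,\qquad\qquad 1-2\alpha<\frac{3\alpha-1}4\iff\alpha>\frac5{11},
\]
and $3\alpha-1\le\alpha$. So Theorem~\ref{t:energy} bounds the $H^s$ norm uniformly in $T$, which is a contradiction.

Next let $\|u_0\|_{H^{\alpha/2}}\le R$. As long as $\cK(u(t))\le\cK(u_0)+1$, the equation gives $\|u(t)-u_0\|_{H^{-2}}\lesssim_Rt$. Since $H^{1/6}\subset L^3$ and $\frac16<\frac\alpha2$, interpolation yields $\|u(t)-u_0\|_{L^3}\lesssim_Rt^c$ for some $c>0$. Conservation of energy then gives $\cK(u(t))\le\cK(u_0)+C(R)t^c$. By continuity, the $H^{\alpha/2}$ norm stays bounded for $t<\min(T^*,T(R))$, with some $T(R)>0$. The first step now shows that $T^*>T(R)$. The last assertion of the theorem follows by applying this from initial times close to $T^*$.
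\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
By Theorem~\ref{t:cont} and the symmetry $(t,x)\to(-t,-x)$, it suffices to bound $\cK(u(t))$ on $[0,T^*)$. We recall the classical argument. For $\alpha>\frac13$, the ground state optimizes the Gagliardo--Nirenberg inequality and satisfies the Pohozaev identity $\int Q^3=6\alpha\cK(Q)$, see \cite{FL}. That is,
\[
\frac16\int|f|^3\,dx\le\alpha\cK(Q)\Big(\frac{\cK(f)}{\cK(Q)}\Big)^{\frac1{2\alpha}}\Big(\frac{M(f)}{M(Q)}\Big)^{\frac{3\alpha-1}{2\alpha}},\qquad H(Q)=\big(\tfrac12-\alpha\big)\cK(Q).
\]
In case a) this gives $2H(u_0)\ge(1-\|u_0\|_{L^2}/\|Q\|_{L^2})\,\cK(u(t))$, as needed.

In case b), set $z(t)=\cK(u(t))M(u_0)^\varkappa/(\cK(Q)M(Q)^\varkappa)$. Then
\[
\frac{z(t)}2-\alpha z(t)^{\frac1{2\alpha}}\le\frac{H(u_0)M(u_0)^\varkappa}{\cK(Q)M(Q)^\varkappa}<\frac12-\alpha ,
\]
so $z(t)$ never equals $1$. Since $z$ is continuous and $z(0)<1$, we have $z(t)<1$ on $[0,T^*)$.
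\end{proof}

\end{document}
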